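\documentclass{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prob}[thm]{Problem}

\newcommand{\cl}{\operatorname{cl}}
\newcommand{\cf}{\operatorname{cf}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\meet}{\land}
\newcommand{\sub}{\subseteq}
\newcommand{\asub}{\subseteq^*}
\newcommand{\csub}{\sqsubseteq}
\newcommand{\one}{\mathbf{1}}

\title{Complete Lattices as Lattices of Cyclic Flats}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  Sims, and later Bonin and de Mier, showed that each finite lattice
  arises from the cyclic flats of a matroid.  We extend this theorem
  to infinite matroids.  We prove, in ZFC, that a lattice is
  isomorphic to the lattice of cyclic flats of a countable matroid if
  and only if it is complete and embeds, as an ordered set, in the
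  power set of a countable set.  Assuming the generalized continuum
  hypothesis and Jensen's square principle, we prove the same
  characterization for ground sets of every infinite size.  Thus, in
  the constructible universe, the lattices of cyclic flats of matroids
  are exactly the complete lattices.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

The \emph{cyclic flats} of a matroid $M$ are the closed sets that are
unions of circuits; under inclusion they form a lattice $\mc{Z}(M)$.
Bonin and de Mier~\cite[Theorem~2.1]{bdm} proved that every finite
lattice has this form.  Earlier, Sims~\cite{sims} had realized the
lattices of finite length by independence spaces of finite rank.  For
infinite matroids, in the sense of Higgs~\cite{higgs} and Bruhn et
al.~\cite{axioms}, the lattice $\mc{Z}(M)$ is complete, so the natural
counterpart of these results is that every complete lattice occurs.
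The strongest result in this direction that we know is due to Afzali
Borujeni, Elm, Law, and M\"uller~\cite{aelm}.  They obtain all complete
lattices, but from a class of set systems that is wider than the class
of matroids.  In this paper we obtain matroids, and we determine how
large the ground set must be.

Section~\ref{sec:main} states the main theorem and introduces frames,
which are ground sets equipped with a way to compare the sizes of
certain infinite subsets.  Sections~\ref{sec:blocks}
and~\ref{sec:matroid} show how to realize a complete lattice on a
frame.  Section~\ref{sec:countable} constructs countable frames; it
uses only ZFC.  Section~\ref{sec:uncountable} constructs frames of
every uncountable size; there we use hypotheses that are consistent
with ZFC and that we have not been able to remove.  We end with open
problems.

Matroids may be infinite throughout.  Following~\cite{axioms}, a family
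of subsets of $E$ is the family of independent sets of a matroid if
\begin{itemize}
\item[(I1)] $\emptyset$ is independent,
\item[(I2)] subsets of independent sets are independent,
\item[(I3)] if $I$ and $I'$ are independent and $I'$ is maximal but $I$
  is not, then $I\cup e$ is independent for some $e\in I'-I$, and
\item[(IM)] if $I\sub X\sub E$ and $I$ is independent, then $I$ is
  contained in a maximal independent subset of $X$.
\end{itemize}
The closure of an independent set $I$ consists of $I$ and all $e$ with
$I\cup e$ dependent, and every flat is the closure of an independent
set.  The closure of a union of circuits is a cyclic flat, so every
subset of $\mc{Z}(M)$ has a join and $\mc{Z}(M)$ is complete.  We write
$0$ and $1$ for the extreme elements of a complete lattice $L$.  An
\emph{order embedding} of $L$ in a power set $\mc{P}(J)$ is a map $f$
such that $x\leq y$ if and only if $f(x)\sub f(y)$.

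\section{The Lattice of Cyclic Flats of an Infinite Matroid}\label{sec:main}

For an infinite cardinal $\theta$, let $H(\theta)$ be the statement
that $2^\lambda=\lambda^+$ for all infinite $\lambda\leq\theta$ and that
$\square_\nu$ holds for all singular cardinals $\nu\leq\theta$.  For
singular $\nu$, the principle $\square_\nu$ says that there are closed
unbounded sets $Q_\alpha\sub\alpha$, for limit ordinals
$\alpha<\nu^+$, with $|Q_\alpha|<\nu$ and with
$Q_\gamma=Q_\alpha\cap\gamma$ whenever $\gamma<\alpha$ is a limit point
of $Q_\alpha$.  By theorems of G\"odel and Jensen~\cite{jensen},
$H(\theta)$ holds for all $\theta$ in the constructible universe.  Our
main result is the following.

\begin{thm}\label{thm:main}
  Let $\theta$ be an infinite cardinal.  Assume that $\theta=\aleph_0$
  or that $H(\theta)$ holds.  A lattice $L$ is isomorphic to the
  lattice of cyclic flats of a matroid with at most $\theta$ elements
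  if and only if $L$ is complete and has an order embedding in
  $\mc{P}(\theta)$.
\end{thm}

Necessity is clear.  If every element of $L$ is a join of elements of a
subset $J$, then $z\mapsto\{j\in J: j\leq z\}$ is an order embedding.
This gives the following corollary.

\begin{cor}\label{cor:main}
  \emph{(i)} Every countable complete lattice, and more generally every
  complete lattice with a countable join-dense subset, is isomorphic to
  the lattice of cyclic flats of a countable matroid.

  \emph{(ii)} The generalized continuum hypothesis implies that every
  complete lattice with fewer than $\aleph_\omega$ elements is
  isomorphic to the lattice of cyclic flats of a matroid.

  \emph{(iii)} The axiom of constructibility implies that every
  complete lattice is isomorphic to the lattice of cyclic flats of a
  matroid.
\end{cor}

For instance, the real interval $[0,1]$ is the lattice of cyclic flats
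of a countable matroid, while the chain $\omega_1+1$ is not.

The construction in~\cite{bdm} rests on counting.  We replace the
integers by a partially ordered abelian group $\Gamma$ of one of two
kinds.
\begin{itemize}
\item[(A)] $\Gamma$ is linearly ordered and has a least positive
  element $1$.
\item[(B)] $\Gamma$ consists of the integer sequences $g$ with
  $g(m)/N_m\to0$, where $N_m=2^{2^m}$.  Sequences that eventually agree
  are identified, $g\leq h$ means that $g(m)\leq h(m)$ for all large
  $m$, and $1$ is the constant sequence.
\end{itemize}
Call $g$ \emph{tight} if $g\leq0$ and $g+1\not\leq0$.  This means $g=0$
in case (A) and $\limsup g=0$ in case (B).  For $g\leq0$, set
$\bar g=g$ in case (A) and $\bar g(m)=\max_{k\geq m}g(k)$ in case (B).
The map $g\mapsto\bar g$ preserves order, and $g\leq\bar g\leq0$.
Also, $\bar g=0$ if $g$ is tight, and $\overline{g+1}=\bar g+1$ if
$g+1\leq0$.

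\begin{lemma}\label{lem:rho}
  For each $s\in\Gamma$ there is an element $\rho(s)\in\Gamma$ such
  that, for all $g$, we have $g+\rho(s)\leq0$ if and only if $g\leq0$
  and $\bar g+s\leq0$.
\end{lemma}

\begin{proof}
  In case (A), take $\max\{0,s\}$.  In case (B), the second condition
  says that $g\leq0$ and that $g(k)+s(m)\leq0$ for all large $m$ and
  all $k\geq m$.  If $s$ is bounded above, the constant
  $\max\{0,\limsup s\}$ works.  Otherwise
  $\rho(s)(k)=\max_{m\leq k}s(m)$ works, since this maximum is
  eventually positive and is attained at indices $m$ that tend to
  infinity with $k$.
\end{proof}

Let $E$ be a set with an ideal of subsets that contains the finite
sets.  Call the sets in the ideal \emph{small} and the others
\emph{large}.  Write $X\asub Y$ if $X-Y$ is small, and $X=^*Y$ if also
$Y\asub X$.  A set $T$ \emph{splits} $X$ if $X\cap T$ and $X-T$ are
large.  Let $p$ be an order-preserving map from the small sets to
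$\Gamma$, with $p(\emptyset)=0$ and $p(P\cup e)=p(P)+1$ for
$e\notin P$.  For $A=^*B$, set
$$d_B(A)=p(A-B)-p(B-A).$$
Thus $d_B$ preserves order, $d_B(B)=0$, and adding an element to $A$
adds $1$ to $d_B(A)$.  We call $p$ a \emph{gauge} if, for all
$g\in\Gamma$,
\begin{itemize}
\item[(G1)] each large set has a small subset $P$ with $p(P)\geq g$,
  and
\item[(G2)] if $Y\sub X$ and $Y=^*X=^*B$, with $d_B(Y)+g\leq0$ and
  $d_B(X)+g\not\leq0$, then $d_B(Z)+g$ is tight for some $Z$ with
  $Y\sub Z\sub X$.
\end{itemize}

\begin{lemma}\label{lem:gauge}
  Let $p$ be a gauge and let $g$ be in $\Gamma$.

  \emph{(i)} If $X=^*B$ and $W\sub X$ is large, then
  $d_B(X-P)+g\leq0$ for some small $P\sub W$.

  \emph{(ii)} If $Y\sub X$, $Y=^*B$, and $d_B(Y)+g\leq0$, then there is
  a set $Z=^*B$ with $Y\sub Z\sub X$ and $d_B(Z)+g\leq0$ such that
  either $Z=X$ or $d_B(Z)+g$ is tight.
\end{lemma}

\begin{proof}
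  For (i), use (G1) to choose $P\sub W\cap B$ with $p(P)\geq p(X-B)+g$.
  If $X-Y$ is small, then (ii) follows from (G2).  Otherwise, choose a
  small $P\sub X-(Y\cup B)$ with $p(P)\geq p(B-Y)-g+1$.  Then
  $d_B(Y\cup P)+g\geq1$, so (G2) applies to $Y$ and $Y\cup P$.
\end{proof}

Let $J$ be a nonempty set with $|J|\leq\theta$.  A \emph{$\theta$-frame
  on $J$} consists of a set $E$ of size $\theta$, an ideal of small
sets with a gauge, and a partition of $E$ into large \emph{columns}
$C_j$, for $j\in J$, such that
\begin{itemize}
\item[(F)] for any family of fewer than $2^\theta$ large sets, some set
  splits every member.
\end{itemize}

Let $L$ be complete and let $f$ be an order embedding of $L$ in
$\mc{P}(\theta)$.  The empty matroid realizes the one-element lattice,
so assume $0\neq1$.  After deleting $f(0)$ from all sets, we may assume
$f(0)=\emptyset$.  Set $J=f(1)$.  Theorem~\ref{thm:matroid} shows that
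$L$ is realized on any $\theta$-frame on $J$, and
Theorems~\ref{thm:countable} and~\ref{thm:uncountable} supply the
frames.  Together, these results prove Theorem~\ref{thm:main}.

\section{Systems of Blocks}\label{sec:blocks}

In this section and the next, fix $L$, $f$, and a $\theta$-frame on
$J$.  The cyclic flats will be the sets
$$F_z=\bigcup_{j\in f(z)}C_j \qquad (z\in L).$$
Write $X\csub Y$ if $X-Y$ has small intersection with each column.
This relation is transitive and is implied by $X\asub Y$.  Note that
$F_x\csub F_y$ if and only if $x\leq y$.

A \emph{block} is a triple $b=(b^-,S_b,b^+)$ with $b^-<b^+$ in $L$ and
$F_{b^-}\sub S_b\sub F_{b^+}$.  Its \emph{layer} is
$\Lambda_b=F_{b^+}-F_{b^-}$, and we set $A_b=S_b\cap\Lambda_b$.  We
intend $A_b$ to be a basis of the minor $M|F_{b^+}/F_{b^-}$.  A
\emph{system} is a set of blocks such that, for all $z\in L$ and all
blocks $b,c$ in it,
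\begin{itemize}
\item[(B1)] $F_z\csub S_b$ implies $z\leq b^-$, and $S_b\csub F_z$
  implies $b^+\leq z$;
\item[(B2)] if $b\neq c$ and $S_c\asub S_b$, then $c^+\leq b^-$.
\end{itemize}
By (B1), the sets $A_b$ and $\Lambda_b-A_b$ are large.

The following terms are relative to a system.  A set $X$
\emph{captures} $w\in L$ if either $F_w\csub X$, or $S_c\asub X$ for
some block $c$ with $c^+=w$.  If $X$ captures $w$, then so does any $Y$
with $X\asub Y$.  The next three facts are immediate from the
definitions.
\begin{itemize}
\item[(C1)] If $X$ captures $w$ and $w\leq y$, then $X\cap F_y$
  captures $w$.
\item[(C2)] If $X\csub F_z$ and $X$ captures $w$, then $w\leq z$.
\item[(C3)] If $X\asub S_c$ and $X$ captures some $w\not\leq c^-$, then
  $S_c\asub X$ and $w=c^+$.
\end{itemize}
A set $Y$ is \emph{$x$-free} if $F_x\sub Y$ and $Y$ captures only
elements $w\leq x$.  A set $X$ is \emph{$y$-full} if $X\sub F_y$, if
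$X\csub F_z$ implies $y\leq z$, and if $X\asub S_c$ implies
$y\leq c^-$.  By (B1), $F_z$ is $z$-free and $z$-full.

\begin{lemma}\label{lem:insert}
  Suppose a system has fewer than $2^\theta$ blocks.  If $x<y$ and
  $Y\sub X$, where $Y$ is $x$-free and $X$ is $y$-full, then there is a
  set $S$ with $Y\sub S\sub X$ for which adjoining $(x,S,y)$ gives a
  system.  If $X-Y$ is large, we may take $S-Y$ to be large.
\end{lemma}

\begin{proof}
  By (F), some $T$ splits all large sets among $C_j-Y$, $C_j\cap X$,
  $S_c-Y$, $X-S_c$, and $X-Y$, for $j\in J$ and blocks $c$.  Let $S$ be
  $Y\cup(X\cap T)$.  If $W$ is $C_j$ or $S_c$ and $W-Y$ is large, then
  $W-S$ is large.  Thus $F_z\csub S$ implies $F_z\csub Y$, and
  $S_c\asub S$ implies $S_c\asub Y$.  If $W$ is $C_j$, $E-S_c$, or
  $E-Y$, and $W\cap X$ is large, then $W\cap S$ is large.  Thus
  $S\csub F_z$ implies $X\csub F_z$, and $S\asub S_c$ implies
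  $X\asub S_c$; the last assertion also follows.  The assumptions on
  $Y$ and $X$ now give (B1) and (B2).
\end{proof}

A \emph{path} from $x$ to $y$ is a finite sequence
$\pi=(b_1,\ldots,b_k)$ of blocks with $b_1^-=x$, $b_i^+=b_{i+1}^-$, and
$b_k^+=y$.  The empty sequence is a path from $x$ to $x$.  Let $A_\pi$
be $A_{b_1}\cup\cdots\cup A_{b_k}$.  The point of the next theorem is
that finite paths suffice, whatever chains $L$ may contain.

\begin{thm}\label{thm:system}
  There is a system with the following properties.
  \begin{itemize}
  \item[(S1)] For all $x<y$, some block $b$ has $b^-=x$ and $b^+=y$.
  \item[(S2)] If $Y\sub X$ and $Y$ is $x$-free, then there is a path
    $\pi$ from $x$ to some $\sigma\geq x$ such that $X\cup F_\sigma$ is
    $\sigma$-free and
    $$Y\cap(F_\sigma-F_x)\asub A_\pi\asub X.$$
  \end{itemize}
\end{thm}

\begin{proof}
  There are $2^\theta$ pairs $(x,y)$ and triples $(x,Y,X)$ to treat.
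  We start with the empty system and treat them in a recursion of
  length $2^\theta$, adding at most two blocks at each step and taking
  unions at limits.  Thus Lemma~\ref{lem:insert} is always available.
  For a pair $x<y$, apply it to $F_x$ and $F_y$.

  Consider a triple with $Y\sub X$.  If $Y$ is not $x$-free in the
  current system, then it is not $x$-free in any larger one, and we do
  nothing.  Assume it is $x$-free.  Call $z$ \emph{closed for} a set
  $W$ if $z\geq x$ and $W\cup F_z$ is $z$-free.  The element $1$ is
  closed for $W$, as is any meet of elements that are closed for $W$.
  Let $\sigma$ be the least element that is closed for $X$.  Write
  $X_y$ for $X\cap F_y$.  Call $y\geq x$ \emph{generated} if no $z<y$
  is closed for $X_y$.

\begin{quote}
  {\bf (\ref{thm:system}.1)} The element $\sigma$ is generated.
\end{quote}

\begin{proof}[Proof of (\ref{thm:system}.1)]
  Suppose $z<\sigma$ is closed for $X_\sigma$.  If $X\cup F_z$ captures
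  $w$, then $w\leq\sigma$, so $X_\sigma\cup F_z$ captures $w$ by (C1),
  and so $w\leq z$.  Thus $z$ is closed for $X$, contrary to the choice
  of $\sigma$.
\end{proof}

\begin{quote}
  {\bf (\ref{thm:system}.2)} If $y$ is generated and $X_y$ is not
  $y$-full, then there is a block $c$ for which $c^+=y$, $c^-$ is
  generated, $X_y\asub S_c$, and $A_c\asub X$.
\end{quote}

\begin{proof}[Proof of (\ref{thm:system}.2)]
  If $X_y\csub F_z$, then $x\leq z$, and $y\meet z$ is closed for $X_y$
  by (C2), so $y\leq z$.  Therefore the failure of fullness gives a
  block $c$ with $X_y\asub S_c$ and $y\not\leq u$, where $u=c^-$.  By
  (B1), $x\leq u$.  Since $y\meet u<y$, the set $W=X_y\cup F_{y\meet u}$
  captures some $w\not\leq y\meet u$.  By (C2), $w\leq y$, so
  $w\not\leq u$.  Since $W\asub S_c$, property (C3) gives $S_c\asub W$
  and $c^+=w\leq y$.  Hence $A_c\asub X$.  Also $X_y\csub F_{c^+}$, so
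  $y\leq c^+$ by the first sentence.  Thus $c^+=y$.

  Suppose $z<u$ is closed for $X_u$.  Since $z$ is not closed for
  $X_y$, the set $X_y\cup F_z$ captures some $w\not\leq z$.  If
  $w\leq u$, then $X_u\cup F_z$ captures $w$ by (C1).  If
  $w\not\leq u$, then $S_c\asub X_y\cup F_z$ by (C3), so
  $F_u\asub X_u\cup F_z$ and this set captures $u$.  Both conclusions
  contradict the choice of $z$, so $u$ is generated.
\end{proof}

  Starting with $y_0=\sigma$, apply (\ref{thm:system}.2) as long as
  possible.  This gives generated elements $y_0>y_1>\cdots$ and blocks
  $c_n$ with $c_n^+=y_n$ and $c_n^-=y_{n+1}$.

\begin{quote}
  {\bf (\ref{thm:system}.3)} This sequence is finite.
\end{quote}

\begin{proof}[Proof of (\ref{thm:system}.3)]
  Otherwise let $u$ be the meet of all $y_n$.  Then $x\leq u<\sigma$,
  so $X_\sigma\cup F_u$ captures some $w\not\leq u$.  By (C2),
  $w\leq y_0$.  Take the largest $n$ with $w\leq y_n$.  The set
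  $X_{y_n}\cup F_u$ captures $w$ and is almost contained in $S_{c_n}$,
  so (C3) gives $S_{c_n}\asub X_{y_n}\cup F_u$.  Intersecting with
  $F_{y_{n+1}}$ gives
  $F_{y_{n+1}}\asub X_{y_{n+1}}\cup F_u\asub S_{c_{n+1}}$, contrary to
  (B1).
\end{proof}

  Let $y_k$ be the last term, so $X_{y_k}$ is $y_k$-full.  If $y_k>x$,
  use Lemma~\ref{lem:insert} to add a block $(x,S,y_k)$ with
  $Y\cap F_{y_k}\sub S\sub X_{y_k}$.  This block, if there is one,
  followed by $c_{k-1},\ldots,c_0$ is a path that satisfies the
  displayed condition in (S2).  Since $y_k\leq\sigma$, the set
  $X\cup F_\sigma$ is still $\sigma$-free.

  It remains to make sure that $X\cup F_\sigma$ stays $\sigma$-free.
  This is clear if $\sigma=1$.  Otherwise $E-(X\cup F_\sigma)$ is
  large, and Lemma~\ref{lem:insert} lets us add a block
  $b=(\sigma,S_b,1)$ in which $S_b$ exceeds $X\cup F_\sigma$ by a large
  set.  In any larger system, $S_c\asub X\cup F_\sigma$ implies
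  $c\neq b$, and then $c^+\leq\sigma$ by (B2).
\end{proof}

The method of listing all intervals $Y\sub X$ and placing a new basis
in each by splitting is that of Bowler and Geschke~\cite{bg}, who used
it to construct uniform matroids from a fragment of Martin's axiom; see
also~\cite{gj}.

\section{The Matroid of a System}\label{sec:matroid}

Fix a system as in Theorem~\ref{thm:system}.  Call a path \emph{rooted}
if it starts at $0$.  A set $I$ \emph{fits} a rooted path
$\pi=(b_1,\ldots,b_k)$ if $I\cap\Lambda_{b_i}=^*A_{b_i}$ for all $i$.
In that case, set
$$d_i=d_{A_{b_i}}(I\cap\Lambda_{b_i}),\qquad s_1=d_1,\qquad
s_{i+1}=\bar s_i+d_{i+1},$$
where the recursion continues as long as $s_i\leq0$.  We say that $I$
\emph{respects} $\pi$ if it fits $\pi$ and $s_i\leq0$ for all $i$.
Thus a deficit in one layer may pay for a surplus in a later one, as in
the free product of Crapo and Schmitt~\cite{free}.  Call $I$
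\emph{independent} if it respects every rooted path $\pi$ with
$A_\pi\asub I$.

\begin{thm}\label{thm:matroid}
  These are the independent sets of a matroid on $E$ whose cyclic flats
  are the sets $F_z$, for $z\in L$.
\end{thm}

\begin{proof}
  Axiom (I1) holds since each $A_b$ is large.  Axiom (I2) holds since
  each $s_i$ is an order-preserving function of $I$.  We next identify
  the paths that are relevant to a given set.

\begin{quote}
  {\bf (\ref{thm:matroid}.1)} Let $\pi$ be a path from $x$ to $y$.  If
  a block $c$ has $c^-\leq x$, $c^+\not\leq x$, $c^+\leq y$, and
  $S_c\asub A_\pi\cup F_x$, then $c$ is the first block of $\pi$.
\end{quote}

\begin{proof}[Proof of (\ref{thm:matroid}.1)]
  Let $b$ be the last block of $\pi$ with $c^+\not\leq b^-$.  Then
  $c^+\leq b^+$, so $S_c\asub(A_\pi\cup F_x)\cap F_{b^+}\sub S_b$.  By
  (B2), $c=b$.  Since $b^-\leq x$, this is the first block.
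\end{proof}

\begin{quote}
  {\bf (\ref{thm:matroid}.2)} Let $I\cup F_\sigma$ be $\sigma$-free.  A
  rooted path $\pi'$ with $A_{\pi'}\asub I\cup F_\sigma$ ends at or
  below $\sigma$.  If, moreover, $I$ fits a path $\pi$ from $0$ to
  $\sigma$, then the rooted paths $\pi'$ with $A_{\pi'}\asub I$ are the
  initial segments of $\pi$, so $I$ is independent if and only if it
  respects $\pi$.
\end{quote}

\begin{proof}[Proof of (\ref{thm:matroid}.2)]
  If a block $c$ of $\pi'$ has $c^-\leq\sigma$, then
  $S_c\asub I\cup F_\sigma$, so $c^+\leq\sigma$.  The first assertion
  follows by induction.  For the second, we have
  $A_{\pi'}\asub I\cap F_\sigma=^*A_\pi$, so we can apply
  (\ref{thm:matroid}.1) to the blocks of $\pi'$ in turn.
\end{proof}

  Let $I$ be independent.  Applying (S2) with $x=0$, $Y=\emptyset$, and
  $X=I$ gives a rooted path $\pi(I)$, with end $\sigma(I)$, such that
  $I$ respects $\pi(I)$ and $I\cup F_{\sigma(I)}$ is $\sigma(I)$-free.
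  By (\ref{thm:matroid}.2), this path is unique, and changing finitely
  many elements of $I$ does not affect which path must be respected.
  Let $t(I)$ be $b_i^+$ for the last block $b_i$ of $\pi(I)$ for which
  $s_i$ is tight; let it be $0$ if there is no such block.

\begin{quote}
  {\bf (\ref{thm:matroid}.3)} For $e\notin I$, the set $I\cup e$ is
  dependent if and only if $e\in F_{t(I)}$.
\end{quote}

\begin{proof}[Proof of (\ref{thm:matroid}.3)]
  If $e\notin F_{\sigma(I)}$, then adding $e$ changes no $s_i$.  If
  $e\in\Lambda_{b_i}$, then adding $e$ adds $1$ to $s_i$, and hence to
  each later $s_j$ for as long as the recursion continues.  Thus
  $I\cup e$ is dependent if and only if some $s_j$ with $j\geq i$ is
  tight.
\end{proof}

\begin{quote}
  {\bf (\ref{thm:matroid}.4)} Let $I$ fit $(b_1,\ldots,b_k)$, with
  $s_j\leq0$ for $j<i$.  There is an element $g\in\Gamma$, depending
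  only on $I-\Lambda_{b_i}$, such that $I$ respects this path if and
  only if $d_i+g\leq0$.
\end{quote}

\begin{proof}[Proof of (\ref{thm:matroid}.4)]
  Set $n_k=0$ and $n_j=\rho(d_{j+1}+n_{j+1})$ for $j<k$.  By
  Lemma~\ref{lem:rho} and downward induction on $j$, the conditions
  $s_j,\ldots,s_k\leq0$ together are equivalent to $s_j+n_j\leq0$.
  Take $g=\bar s_{i-1}+n_i$, with $\bar s_0=0$.
\end{proof}

\begin{quote}
  {\bf (\ref{thm:matroid}.5)} Axiom (IM) holds.
\end{quote}

\begin{proof}[Proof of (\ref{thm:matroid}.5)]
  Let $I\sub X$ with $I$ independent, and set $x=\sigma(I)$.  Apply
  (S2) to $I\cup F_x\sub X\cup F_x$.  We get a path $\pi_1$ from $x$ to
  some $\sigma$ such that $X\cup F_\sigma$ is $\sigma$-free and
  $I\cap(F_\sigma-F_x)\asub A_{\pi_1}\asub X$.  Let $\pi$ be $\pi(I)$
  followed by $\pi_1$.  By (\ref{thm:matroid}.2), a subset of $X$ that
  fits $\pi$ is independent if and only if it respects $\pi$.

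  The set $I_0=I\cup(A_{\pi_1}\cap X)\cup(X-F_\sigma)$ fits $\pi$ and
  agrees with $I$ on $F_x$.  If $\pi_1$ is empty, then $I_0$ is
  independent.  Otherwise let $b$ be the first block of $\pi_1$.  Since
  $I\cup F_x$ is $x$-free, $A_b-I$ is large, and hence so is
  $(A_b\cap X)-I$.  By (\ref{thm:matroid}.4) and
  Lemma~\ref{lem:gauge}(i), deleting a small part of this set makes
  $I_0$ independent.  In either case we have an independent set that
  fits $\pi$, lies between $I$ and $X$, and contains $X-F_\sigma$.

  Now visit each layer of $\pi$ once.  By (\ref{thm:matroid}.4) and
  Lemma~\ref{lem:gauge}(ii), we can enlarge our set within $X$ in that
  layer so that it still respects $\pi$ and no further element of $X$
  in that layer can be added.  By (I2), later visits preserve the last
  property.  The final set is a maximal independent subset of $X$.
\end{proof}

\begin{quote}
  {\bf (\ref{thm:matroid}.6)} Axiom (I3) holds.
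\end{quote}

\begin{proof}[Proof of (\ref{thm:matroid}.6)]
  Let $I'$ be a maximal independent set and let $t'=t(I')$.  Then
  $E-F_{t'}\sub I'$ by (\ref{thm:matroid}.3).  Suppose $t'<1$, and take
  a block $b$ from $t'$ to $1$.  The set $I'$ must fit the path that
  follows $\pi(I')$ to $t'$ and then uses $b$.  This is impossible
  since $\Lambda_b-A_b$ is large.  Thus $t(I')=1$.

  Let $I$ be independent but not maximal, so $t=t(I)<1$.  If (I3) fails
  for $I$ and $I'$, then $I'\sub I\cup F_t$ by (\ref{thm:matroid}.3).
  The first part of (\ref{thm:matroid}.2), applied to $\pi(I')$, gives
  $\sigma(I)=1$.  Let $\pi$ be the part of $\pi(I)$ from $t$ to $1$, so
  $I\cup F_t=^*A_\pi\cup F_t$.  By (\ref{thm:matroid}.1), the first
  block $c$ of $\pi(I')$ with $c^+\not\leq t$ is the first block of
  $\pi$.  Applying (\ref{thm:matroid}.1) to the later blocks shows that
  $\pi(I')$ also ends with $\pi$.

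  On the layers of $\pi$, the set $I$ contains $I'$.  The term
  $\bar s_i$ that is carried into $\pi$ is $0$ for $I$ and is at most
  $0$ for $I'$.  Hence the last $s_i$ for $I$ is at least the last one
  for $I'$, which is tight.  It is also at most $0$, so it is tight,
  contrary to $t<1$.
\end{proof}

  We now have a matroid, and $\cl(I)=I\cup F_{t(I)}$ for independent
  sets $I$.  If $e\in I-F_{t(I)}$, then $t(I-e)=t(I)$, so $\cl(I)-e$ is
  a flat and no circuit in $\cl(I)$ contains $e$.  Thus each cyclic
  flat is some $F_z$.

  Conversely, $F_0=\emptyset=\cl(\emptyset)$ is a cyclic flat.  For
  $z>0$, take a block $b$ from $0$ to $z$.  By (\ref{thm:matroid}.2),
  $A_b$ is independent and $t(A_b)=z$, so $F_z=\cl(A_b)$.  For $e$ in
  the nonempty set $F_z-A_b$ and $a\in A_b$, the set $(A_b-a)\cup e$
  has $s_1=0$ and so is independent.  Thus $A_b\cup e$ is a circuit,
  and $F_z$ is the union of these circuits.
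\end{proof}

\section{Countable Ground Sets}\label{sec:countable}

The following theorem is proved in ZFC.

\begin{thm}\label{thm:countable}
  There is an $\aleph_0$-frame on each nonempty countable set $J$.
\end{thm}

\begin{proof}
  Let $E$ be the disjoint union of the sets $E_m$, for $m\geq0$, where
  $E_m$ is the set of functions from $\{0,1\}^m$ to $\{0,1\}$.  Thus
  $|E_m|=N_m$.  Write $E_{<m}$ for $\bigcup_{k<m}E_k$ and
  $\delta_m(X)$ for $|X\cap E_m|/N_m$.  Call $X$ small if
  $\delta_m(X)\to0$.  Let each column be the union of infinitely many
  of the sets $E_m$.

  For an infinite binary sequence $\xi$, let $T_\xi$ consist of the
  functions in each $E_m$ that take the value $1$ at the first $m$
  terms of $\xi$.  For $n$ distinct sequences, choose either $T_\xi$ or
  its complement for each.  The intersection of the chosen sets has
  $\delta_m=2^{-n}$ for all large $m$.  Hence if none of these $n$ sets
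  $T_\xi$ splits $X$, then $\limsup\delta_m(X)\leq2^{-n}$.  Thus a
  large set is split by all but finitely many $T_\xi$, which proves
  (F).

  Let $\Gamma$ be as in (B).  For small $P$, set
  $$p(P)(m)=|P\cap E_{<m}|+\max_{k\geq m}\lfloor N_m\delta_k(P)\rfloor.$$
  Since $|E_{<m}|/N_m\to0$, this is in $\Gamma$.  Adding an element to
  $P$ raises each term of the sequence by $0$ or $1$, and all but
  finitely many terms by $1$.

\begin{quote}
  {\bf (\ref{thm:countable}.1)} Property (G1) holds.
\end{quote}

\begin{proof}[Proof of (\ref{thm:countable}.1)]
  Given $g$, take a nonincreasing sequence $\eta_m\to0$ with
  $\eta_m\geq g(m)/N_m$.  Given a large set $W$, take $\epsilon>0$ and
  $k_0<k_1<\cdots$ with $\delta_{k_i}(W)\geq\epsilon\geq\eta_{k_0}$ for
  all $i$.  Let $P$ consist of $\lceil\eta_{k_i}N_{k_{i+1}}\rceil$
  elements of $W\cap E_{k_{i+1}}$ for each $i$.  Then $P$ is small.
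  For $k_i<m\leq k_{i+1}$ we have
  $N_m\delta_{k_{i+1}}(P)\geq N_m\eta_m\geq g(m)$, so $p(P)\geq g$.
\end{proof}

\begin{quote}
  {\bf (\ref{thm:countable}.2)} Property (G2) holds.
\end{quote}

\begin{proof}[Proof of (\ref{thm:countable}.2)]
  Let $Y,X,B,g$ be as in (G2).  For $Y\sub A\sub X$, set
  $$G_m(A)=p(A-B)(m)-p(B-A)(m)+g(m),\qquad
  \ell(A)=\limsup_m G_m(A).$$
  Adding an element to $A$ raises each $G_m$ by $0$ or $1$ and raises
  $\ell$ by $1$.  The sets $A-B$ and $B-A$ lie in one fixed small set,
  so for each $m$ there is a $k$ such that $G_m(A)$ depends only on
  $A\cap E_{<k}$.

  We have $\ell(Y)\leq0<\ell(X)$, and we need $Z$ with $\ell(Z)=0$.  It
  suffices to make $\ell(Z)$ finite, for we can then add elements of
  $X-Z$, or delete elements of $Z-Y$, one at a time.  So assume
  $\ell(Y)=-\infty$ and $\ell(X)=+\infty$, and let
  $c=\max_mG_m(Y)$.

  We define $Y=Z_0\sub Z_1\sub\cdots\sub X$ with $G_m(Z_n)\leq c$ for
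  all $m,n$.  Given $Z_n$, choose $k$ so that $G_0,\ldots,G_{n-1}$
  depend only on the intersection with $E_{<k}$.  Enumerate
  $X-(Z_n\cup E_{<k})$ and add its elements to $Z_n$ one at a time.
  The union of the resulting sets differs from $X$ by a finite set, so
  some $G_m$ exceeds $c$ on it, and hence at a finite step.  Let
  $Z_{n+1}$ be the set just before the first step at which any $G_m$
  exceeds $c$.  For such an $m$ we have $m\geq n$ and
  $G_m(Z_{n+1})=c$.  For $Z=\bigcup_nZ_n$, it follows that
  $G_m(Z)\leq c$ for all $m$, with equality infinitely often.  Thus
  $\ell(Z)=c$.
\end{proof}

  Thus $p$ is a gauge.
\end{proof}

The sets $T_\xi$ form the classical independent family of
Fichtenholz--Kantorovich and Hausdorff.  The closest precedent for
avoiding Martin's axiom in a construction of this kind is the
preprint~\cite{openai}, which produces, in ZFC, countable self-dual
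partitional matroids that are neither finitary nor cofinitary.  We use
no result from it, but we claim no priority for the use of a density
ideal and upper limits to build uniform matroids.

\section{Uncountable Ground Sets}\label{sec:uncountable}

In this section $\theta$ is uncountable and $H(\theta)$ holds.  We
construct a finitely additive gauge.  The first lemma is a standard use
of $\square$; similar matrices of sets appear in~\cite{fs}.

\begin{lemma}\label{lem:sparse}
  Let $\lambda$ be an infinite cardinal and let $|D|\leq\theta$.  There
  is a well-ordered sequence $(Y_\alpha)$ of subsets of $D$, each of
  size at most $\lambda$, such that
  \begin{itemize}
  \item[(i)] each subset of $D$ of size at most $\lambda$ lies in some
    $Y_\alpha$, and
  \item[(ii)] for each $\alpha$ there are at most $\lambda$ earlier
    terms such that every set $Y_\alpha\cap Y_\beta$, with
    $\beta<\alpha$, lies in one of them.
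  \end{itemize}
\end{lemma}

\begin{proof}
  Induct on $\nu=|D|$.  One term suffices if $\nu\leq\lambda$, so
  assume $D=\nu>\lambda$.  We find a well-ordered sequence $(D_a)$ of
  subsets of $D$, each of size less than $\nu$, that satisfies (i) and
  the following condition: for each $a$ and each $Y\sub D$ with
  $|Y|\leq\lambda$, there are at most $\lambda$ terms before $D_a$ such
  that every $Y\cap D_b$, with $b<a$, lies in one of them.
  Concatenating the sequences that induction gives for the sets $D_a$
  then proves the lemma.

  If $\cf\nu>\lambda$, take $D_a=a$ for $a<\nu$; a set of size at most
  $\lambda$ has at most $\lambda$ initial segments.  Otherwise $\nu$ is
  singular.  Let $\nu_i$, for $i<\cf\nu$, be increasing cardinals with
  supremum $\nu$ and $\nu_0\geq\lambda$.  List the subsets of $\nu$ of
  size at most $\lambda$ as $X_\alpha$, for $\alpha<\nu^+$, and let
  $(Q_\alpha)$ witness $\square_\nu$.  Set $D_{0,i}=\emptyset$ and
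  $D_{\alpha+1,i}=D_{\alpha,i}\cup X_\alpha$.  For limit $\alpha$, let
  $D_{\alpha,i}$ be $\bigcup_{\beta\in Q_\alpha}D_{\beta,i}$ if
  $|Q_\alpha|\leq\nu_i$, and $\emptyset$ otherwise.  By induction,
  $|D_{\alpha,i}|\leq\nu_i$, the sets $D_{\alpha,i}$ increase with $i$,
  and for $\beta<\alpha$ each $D_{\beta,i}$ lies in some
  $D_{\alpha,j}$.  Order the pairs $(\alpha,i)$ lexicographically.
  Clearly (i) holds.

  Fix $(\alpha,i)$ and $Y$.  We use the terms $D_{\alpha,j}$ with $j<i$,
  together with the following ones.  If $\alpha$ has a cofinal subset
  of size at most $\lambda$, use all $D_{\beta,j}$ with $\beta$ in that
  subset.  Otherwise, for each $j$ with $|Q_\alpha|\leq\nu_j$, the set
  $Y\cap D_{\alpha,j}$ lies in
  $\bigcup_{\beta\in Q_\alpha\cap\gamma}D_{\beta,j}=D_{\gamma,j}$ for
  some limit point $\gamma<\alpha$ of $Q_\alpha$; use one such term for
  each $j$.
\end{proof}

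If an ordinal $\eta$ is a power of $\omega$, then a union of two sets of
ordinals of order type less than $\eta$ has order type less than
$\eta$.  Thus the subsets of $\theta$ of order type less than $\eta$
form an ideal $\mc{I}_\eta$.  For such an infinite $\eta$, with
$\lambda=|\eta|$, let $\eta'$ be the ordinal product
$\eta\cdot\lambda\cdot\lambda$.  It is a power of $\omega$ of size
$\lambda$.

For ideals $\mc{N}\sub\mc{I}$, a \emph{measure on $\mc{I}$ modulo
  $\mc{N}$} is a finitely additive map $\mu$ from $\mc{I}$ to a
linearly ordered abelian group that is zero on $\mc{N}$ and positive on
$\mc{I}-\mc{N}$.  A set $X\sub\theta$ is \emph{good} if it has a subset
in $\mc{I}$ of measure $h$ for every $h\geq0$ such that either
$X\notin\mc{I}$ or $h\leq\mu(X)$.  A union of two disjoint good sets is
good.

\begin{lemma}\label{lem:layer}
  If $\eta<\theta$ is an infinite power of $\omega$, then there is a
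  measure on $\mc{I}_{\eta'}$ modulo $\mc{I}_\eta$ for which every
  subset of $\theta$ is good.
\end{lemma}

\begin{proof}
  Write $\lambda=|\eta|$, $\mc{N}=\mc{I}_\eta$, and
  $\mc{I}=\mc{I}_{\eta'}$.  Since $2^\lambda=\lambda^+$, there is a
  saturated nonzero divisible ordered abelian group $H$ of size
  $\lambda^+$ (see~\cite[Section~5.1]{ck}).  Thus, if $U$ and $U'$ are
  possibly empty subsets of $H$ of size at most $\lambda$ and $U<U'$,
  then some element lies strictly between them.  Our measure takes
  values in $H$.  We need two facts about order types.

\begin{quote}
  {\bf (\ref{lem:layer}.1)} Given at most $\lambda$ sets
  $Z\notin\mc{N}$, there is a set $T$ such that none of the sets
  $Z\cap T$ and $Z-T$ is in $\mc{N}$.
\end{quote}

\begin{proof}[Proof of (\ref{lem:layer}.1)]
  Each $Z$ has a subset of order type $\eta$.  Since $\eta$ is
  $\lambda\cdot\zeta$ for some $\zeta$, this subset is cut into at most
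  $\lambda$ consecutive pieces of order type $\lambda$.  By a recursion
  of length $\lambda$, choose $T$ so that each piece has $\lambda$
  elements in $T$ and $\lambda$ elements outside $T$.
\end{proof}

\begin{quote}
  {\bf (\ref{lem:layer}.2)} If $X\notin\mc{I}$ and $Z_i\in\mc{I}$ for
  $i<\lambda$, then $X$ has a subset $X'\in\mc{I}$ with
  $X'-Z_i\notin\mc{N}$ for all $i$.
\end{quote}

\begin{proof}[Proof of (\ref{lem:layer}.2)]
  The set $X$ contains $\lambda$ consecutive rows of order type
  $\eta\cdot\lambda$.  Each $Z_i$ meets fewer than $\lambda$ rows in
  sets of that order type.  Choose distinct rows $R_i$, recursively, so
  that $R_i\cap Z_i$ has smaller order type.  Then $R_i-Z_i$ has a
  subset of order type $\eta$.  The union $X'$ of these subsets has
  order type $\eta\cdot\lambda<\eta'$.
\end{proof}

  Take $(Y_\alpha)$ as in Lemma~\ref{lem:sparse}, with $D=\theta$.  Let
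  $\mc{K}_\alpha$ be the ideal generated by $\mc{N}$ and the sets
  $Y_\beta$ with $\beta<\alpha$.  We define $\mu$ on
  $\mc{I}\cap\mc{K}_\alpha$, by recursion on $\alpha$, so that all sets
  in $\mc{K}_\alpha$ are good.  In the end, all sets of size at most
  $\lambda$ are good.  So are all larger sets, since they have subsets
  of order type $\eta'$.

  Only successor steps need attention.  Let $Y$ be $Y_\alpha$.  It
  suffices to extend $\mu$ to the subsets of $Y$ in $\mc{I}$ so that
  all subsets of $Y$ are good, for we can then set
  $\mu(A)=\mu(A\cap Y)+\mu(A-Y)$.  By Lemma~\ref{lem:sparse}(ii), there
  is a family $\mc{Y}\sub\mc{K}_\alpha$ of at most $\lambda$ subsets of
  $Y$ such that, up to a set in $\mc{N}$, every subset of $Y$ in
  $\mc{K}_\alpha$ lies in a member of $\mc{Y}$.

  Let $V$ be the rational vector space of functions $Y\to\mathbb{Q}$
  with finite range and with support in $\mc{I}$.  Equalities and
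  inequalities of functions are understood up to a set in $\mc{N}$.
  Let $V_0$ be the subspace of functions with support in
  $\mc{K}_\alpha$.  The measure gives a linear map $\mu:V_0\to H$ that
  is positive on nonzero nonnegative functions.  We extend this map,
  keeping this property, in $\lambda^+$ steps, each of which adjoins
  finitely many vectors.  Thus the domain at each step is $W=V_0+V_1$,
  where $V_1$ is a subspace with $|V_1|\leq\lambda$.  Each $w\in W$
  agrees with some $d\in V_1$ outside some $K\in\mc{Y}$.

  Let $v$ be in $V-W$.  We may extend $\mu$ by setting $\mu(v)=h$
  provided that
  \begin{equation}\label{eq:between}
    \mu(w)<h\ \text{ if }\ w\leq v,\qquad
    \mu(w)>h\ \text{ if }\ w\geq v\qquad(w\in W).
  \end{equation}
  Such an $h$ exists.  Indeed, suppose $w\leq v$ and $w$ agrees with
  $d$ outside $K$.  The function that equals $v$ on $K$ and $d$
  elsewhere is in $W$, and it lies between $w$ and $v$.  So the lower
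  bounds of $v$ in $W$ have a cofinal subset of size at most $\lambda$.
  The upper bounds behave dually, so saturation applies.  If $v$ has no
  upper bound in $W$, then $h$ can be taken as large as we wish.

  There are $\lambda^+$ pairs $(X,h)$ with $X\sub Y$ and $h>0$.  At
  each step we treat one pair.  If $X\in\mc{I}$, first adjoin its
  indicator function $\one_X$ to $W$ if it is not already there; this
  ensures that the final domain is $V$.  We must provide a subset of
  $X$ of measure $h$, and if $X\in\mc{I}$ we may assume $h<\mu(X)$.
  The sets $X\cap K$, for $K\in\mc{Y}$, are good, so we may assume that
  each of them is in $\mc{I}$ and has measure less than $h$.

  If $X\notin\mc{I}$, apply (\ref{lem:layer}.2) to the sets
  $(X\cap K)\cup\supp d$, for $K\in\mc{Y}$ and $d\in V_1$.  For the
  resulting set $X'$, the function $\one_{X'}$ has no upper bound in
  $W$.  Adjoin it with a value greater than $h$, and replace $X$ by
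  $X'$.  Thus we may assume $X\in\mc{I}$.  If $\mu(X-K)\leq h$ for some
  $K\in\mc{Y}$, then it suffices to delete from $X$ a subset of
  $X\cap K$ of measure $\mu(X)-h$.  We are left with the case
  $$\mu(X\cap K)<h<\mu(X-K)\qquad\text{for all } K\in\mc{Y}.$$

  Apply (\ref{lem:layer}.1) to those of the sets $\{d>0\}-K$ and
  $(X\cap\{d<1\})-K$, for $d\in V_1$ and $K\in\mc{Y}$, that are not in
  $\mc{N}$.  Set $Z=X\cap T$.  Let $w\in W$ agree with $d$ outside $K$.
  If $w\leq\one_Z$, then $\{d>0\}-K$ lies in $T$ up to a set in
  $\mc{N}$, and so is in $\mc{N}$.  Hence $w\leq\one_{X\cap K}$ and
  $\mu(w)<h$.  If $w\geq\one_Z$, then $(X\cap\{d<1\})-K$ is disjoint
  from $T$ up to a set in $\mc{N}$, and so is in $\mc{N}$.  Hence
  $w\geq\one_{X-K}$ and $\mu(w)>h$.  Therefore $\one_Z\notin W$ and
  (\ref{eq:between}) holds for $v=\one_Z$.  We set $\mu(Z)=h$.
\end{proof}

To combine these measures we use a theorem of
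N\"obeling~\cite{nobeling} (see also~\cite[Section~97]{fuchs}): if
$\mc{I}\sub\mc{I}'$ are ideals of sets, then the group of
integer-valued functions with finite range and support in $\mc{I}$ is a
direct summand of the corresponding group for $\mc{I}'$.  Thus each
finitely additive map from $\mc{I}$ to an abelian group extends to a
finitely additive map on $\mc{I}'$.

\begin{thm}\label{thm:uncountable}
  If $\theta$ is uncountable and $H(\theta)$ holds, then there is a
  $\theta$-frame on each nonempty set $J$ with $|J|\leq\theta$.
\end{thm}

\begin{proof}
  Set $\eta_0=\omega$ and $\eta_{\xi+1}=\eta_\xi'$, and take suprema at
  limits.  Some $\eta_\xi$ equals $\theta$.  Up to that index, we
  define measures on $\mc{I}_{\eta_\xi}$ modulo $\{\emptyset\}$, each
  extending the earlier ones, for which all subsets of $\theta$ are
  good.  Each value group will be a convex subgroup of the later ones.
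  Start with cardinality on finite sets, and take unions at limits.

  Let $\mu$ be such a measure on $\mc{I}_\eta$, with values in $G$.
  Extend it to a finitely additive map $\mu_0:\mc{I}_{\eta'}\to G$, and
  let $\mu_1:\mc{I}_{\eta'}\to H$ be given by Lemma~\ref{lem:layer}.
  The new measure is $(\mu_1,\mu_0)$, with values in $H\times G$
  ordered lexicographically.  Let $(h,g)\geq0$ be a value that a subset
  of $X$ is required to take.  If $h=0$, use the goodness of $X$ for
  $\mu$.  If $X\in\mc{I}_{\eta'}$ and $h=\mu_1(X)$, use that case to
  obtain the complement of the desired subset.  Otherwise choose
  $Z\sub X$ with $\mu_1(Z)=h$.  Neither $Z$ nor $X-Z$ is in
  $\mc{I}_\eta$, so each has subsets in $\mc{I}_\eta$ of every
  nonnegative $\mu$-measure.  Adding or deleting one of these corrects
  the second coordinate.

  The final measure $p$ is defined on the subsets of $\theta$ of size
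  less than $\theta$; call these small.  Its value group is of kind
  (A), and singletons have measure $1$.  Goodness gives (G1).  It also
  gives (G2), since $d_B(Z)=d_B(Y)+p(Z-Y)$ for $Y\sub Z$.  Partition
  $E=\theta$ into columns of size $\theta$.  Finally, any $\theta$ sets
  of size $\theta$ can be split simultaneously by a recursion of length
  $\theta$, so $2^\theta=\theta^+$ gives (F).
\end{proof}

Apart from their multiplicative structure, the numerosities studied
in~\cite{df} are measures of this kind; goodness corresponds to what is
called the subset property there.

\section{Open Problems}

Theorem~\ref{thm:main} is unconditional for countable ground sets.  For
larger ones, it shows that the characterization is consistent with ZFC,
but not that ZFC proves it.

\begin{prob}
  Does ZFC prove that every complete lattice is isomorphic to the
  lattice of cyclic flats of a matroid?
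\end{prob}

Sections~\ref{sec:blocks} and~\ref{sec:matroid} use no additional
axioms.  It would therefore suffice to construct, in ZFC, frames with
arbitrarily large sets of columns.

The matroids in~\cite{bdm} are bitransversal, while ours are built by a
transfinite recursion and come with no representation.  Recall that a
matroid is \emph{tame} if each circuit meets each cocircuit in a finite
set.

\begin{prob}
  Which complete lattices are isomorphic to lattices of cyclic flats of
  tame matroids?
\end{prob}

\end{document}
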